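\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\bE}{{\bf E}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Geo}{\operatorname{Stab}^{\mathrm{geo}}}
\newcommand{\Sb}{\operatorname{Stab}^{b}}
\newcommand{\Sd}{\operatorname{Stab}^{\dagger}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\glue}{\operatorname{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}

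\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The topology of the space of geometric stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of geometric Bridgeland stability conditions on a smooth projective variety can have a non-contractible connected component. We also construct geometric stability conditions, on a threefold and on a Fano fivefold, which no autoequivalence carries into the distinguished component. Both results come from a gluing construction which makes skyscraper sheaves stable. It shows that every compact set of stability conditions with a mass-Hom bound on a variety $X$ embeds into the space of geometric stability conditions on $X\times\P^m$ for large $m$.
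\end{abstract}

\maketitle

\section*{Introduction}

A stability condition \cite{Br} on the derived category of a smooth projective variety $X$ is called {\it geometric} if all skyscraper sheaves are stable of the same phase. Such conditions form an open subset $\Geo(X)$ of the stability space $\Stab(X)$, and descriptions of $\Stab(X)$ usually start from this subset. In dimension two it is well understood. Extending work of Bridgeland \cite{BrK3} and Fu--Li--Zhao \cite{FLZ}, Rekuski \cite{Rek} proved that $\Geo(X)$ is contractible for every surface. In higher dimension even the existence of geometric stability conditions is a recent theorem of Li \cite{Li}. His conditions lie in a distinguished connected component $\Sd(X)$ (see \cite{LLL}, \cite{Cheng}), and one can ask how much of the two-dimensional picture survives.

Nordskova \cite{Nor} gave the first varieties with disconnected $\Stab(X)$. Ouchi and Yoshida \cite{OY} then showed that on a general quintic threefold the geometric stability conditions do not all lie in one component. So $\Geo(X)$ need not be connected. However, a Calabi--Yau threefold has many non-standard autoequivalences, and two weaker forms of the theorem on surfaces remain to be decided.
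\begin{enumerate}
\item Is every connected component of $\Geo(X)$ contractible?
\item Does every geometric stability condition with a mass-Hom bound lie in the orbit of $\Sd(X)$ under autoequivalences? Is this true at least when all autoequivalences are standard, for instance when $X$ is Fano?
\end{enumerate}
The orbit in (2) is considered in \cite{LLL}, where it is shown that all its points have a mass-Hom bound. We recall this condition in section \ref{bound-sec}.

In this paper we answer both questions in the negative. In Theorem \ref{noncontr-thm} we construct a smooth projective toric variety $Y$ for which a component of $\Geo(Y)$ has nonzero reduced homology. In Theorems \ref{fano-thm} and \ref{threefold-thm} we give counterexamples to (2) on a Fano fivefold and on a threefold. By Rekuski's theorem, three is the smallest possible dimension. Behind the first result is a general fact, Theorem \ref{product-thm}: every compact set of stability conditions with a mass-Hom bound on $X$ embeds into $\Geo(X\times\P^m)$ for $m\gg0$, equivariantly for a given finite group. Thus, in high dimension, being geometric is a very weak restriction.

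Our tool is gluing along a semiorthogonal decomposition $\lan\NN,\QQ\ran$. We use the glued central charge of Collins and Polishchuk \cite{CP}. Their construction requires $\Hom^{\le 0}$ between the two hearts to vanish, which restricts the relative position of the phases. We need to prescribe this position, so we glue $t$-structures by the general recipe of \cite{BBD} and make all masses in $\NN$ small (Theorem \ref{glue-thm}). Stability conditions with a light or massless subcategory have been studied by Bolognese \cite{Bol}, by Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW}, by Halpern-Leistner and Robotis \cite{HLR}, and, for resolutions and blow-ups, by Chou \cite{Chou}. Theorem \ref{glue-thm} belongs to this circle of ideas. The point for us is Proposition \ref{window-prop}: skyscraper sheaves become stable as soon as their images in $\QQ$ are stable and the phases in $\NN$ lie in a certain window. On $X\times\P^m$ this window has length $m$.

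We separate components by using finite symmetries which act trivially on central charges, and we detect homology by Smith theory. The latter argument does not tell in which degree the homology lies, and it gives no explicit value of $m$. In particular, we do not decide question (1) for threefolds.

\medskip

\noindent
{\it Notation.} Varieties are smooth and projective over $\C$, functors are derived, and $\DD(X)$ is the bounded derived category of coherent sheaves. By a {\it category} we mean an admissible subcategory of some $\DD(X)$. These have Serre functors, so all the functors below have left and right adjoints. In a semiorthogonal decomposition $\lan\NN,\QQ\ran$ we have $\Hom(\QQ,\NN)=0$. We set $h(G,E)=\sum_j\dim\Hom(G,E[j])$. We denote by $N(\DD)$ the numerical Grothendieck group and by $\|\cdot\|$ a norm on it. An autoequivalence is {\it numerically trivial} if it acts trivially on $N(\DD)$. The phase of $z\in\C^*$ is $(\arg z)/\pi$. We write $T_S$ for the twist \cite{ST} along a spherical object $S$. It fixes the objects orthogonal to $S$, and on a threefold $T_S(S)\simeq S[-2]$.

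\section{Stability conditions with a mass-Hom bound}\label{bound-sec}

We denote by $\Stab(\DD)$ the space of stability conditions $\si=(Z_\si,P_\si)$ with central charge defined on $N(\DD)$ and with the support property: $\|E\|\le C|Z_\si(E)|$ for all semistable $E$. The {\it mass} $m_\si(E)$ is the sum of the numbers $|Z_\si(E_i)|$ over the Harder--Narasimhan (HN) factors $E_i$ of $E$. It is additive on direct sums and subadditive on exact triangles \cite[Prop.~3.3]{Ikeda}. We write $d$ for the distance between slicings. We will use the following facts from \cite{Br} (Theorem 1.2, Lemma 6.4 and Proposition 8.1).
\begin{enumerate}
\item[(B1)] The map $\si\mapsto Z_\si$ is a local homeomorphism to $\Hom(N(\DD),\C)$.
\item[(B2)] If $Z_\si=Z_\tau$ and $d(P_\si,P_\tau)<1$ then $\si=\tau$.
\item[(B3)] As $\tau\to\si$, both $d(P_\si,P_\tau)$ and $\sup_{E\ne0}|\log(m_\tau(E)/m_\si(E))|$ tend to zero.
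\end{enumerate}
One can shift all phases of $\si$ by a real constant. One can also multiply the central charge by $t>0$, and we denote the result by $t\si$. The subset $\Geo(X)$ is open (see \cite[Prop.~9.4]{BrK3}).

\begin{definition}[\cite{HLR}]
A stability condition $\si$ has a {\it mass-Hom bound} if for every $G\in\DD$ there is a constant $C_G$ with $h(G,E)\le C_G\,m_\si(E)$ for all $E$. We denote the set of such conditions by $\Sb(\DD)$.
\end{definition}

It is equivalent to bound $\dim\Hom(G,E)$. Indeed, by Serre duality, for $E$ semistable the number of nonzero terms in $h(G,E)$ is bounded in terms of $G$. The set $\Sb(\DD)$ is preserved by autoequivalences, and by (B3) it is a union of connected components. It contains every $\si$ whose heart has finite length and finitely many simple objects, since then the length of an object $E$ of the heart is at most $C|Z_\si(E)|$.

The next lemma uses the resolution of the diagonal as in \cite[Sec.~2]{DHKK}.

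\begin{lem}\label{diag-lem}
(a) Let $\Phi:\DD\to\DD'$ be an exact functor with a left adjoint $\Phi^L$, and let $\si\in\Sb(\DD)$, $\si'\in\Stab(\DD')$. Then there is a constant $C$ with $m_{\si'}(\Phi E)\le C\,m_\si(E)$ for all $E$.

\noindent
(b) For a compact set $K\sub\Stab(X)$ there is $a>0$ such that $\OO_x\in P_\si(-a,a)$ for all $x\in X$ and $\si\in K$.
\end{lem}

\begin{proof}
Let $G$ be a vector bundle generating $\DD(X)$. Then $\OO_\Delta$ lies in the thick subcategory generated by $G^\vee\boxtimes G$. Hence there are integers $k_1,\ldots,k_n$ such that every $F\in\DD(X)$ is a direct summand of an iterated extension of the objects $\Hom^*(G,F)\otimes G[k_i]$. Taking $F=\OO_x$ gives (b), since the phases of $G$ are bounded on $K$.

For (a), let $\DD'\sub\DD(X)$ and let $G'$ be the image of $G$ under the left adjoint of the inclusion. Applying this adjoint to the above extension we get $m_{\si'}(F)\le n\,m_{\si'}(G')\,h(G',F)$ for $F\in\DD'$. It remains to note that $h(G',\Phi E)=h(\Phi^LG',E)$.
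\end{proof}

We need Bridgeland's deformation theorem for a slicing which has no exactly compatible central charge.

\begin{lem}\label{approx-lem}
Let $P$ be a slicing, $W:N(\DD)\to\C$ a homomorphism, and $0<\eta<1/16$. Assume that for all $\phi$ and all nonzero $E\in P(\phi)$ the number $W(E)$ is nonzero with phase in $(\phi-\eta,\phi+\eta)$, and that $\|E\|\le C|W(E)|$ for a fixed $C$. Then there is a unique $(W,Q)\in\Stab(\DD)$ with $d(P,Q)\le\eta$.
\end{lem}

\begin{proof}
Consider the additive function $\Re(e^{-i\pi t}W)$ on $P(t-1/4,t+1/4)$. On each $P$-semistable object of this category it is at least $|W|/2$. These objects have nonzero classes, so the function is bounded below by a positive constant on nonzero objects. As in \cite[Lem.~1.1]{CP}, it follows that $P(t-1/4,t+1/4)$ has finite length.

Now the construction in section 7 of \cite{Br} gives a slicing $Q$ compatible with $W$, with $d(P,Q)\le\eta$. In {\it loc.\ cit.}\ the slicing $P$ comes with a central charge, but this is used only to deduce that the $W$-phase of each object of $P(\phi)$ is within $\eta$ of $\phi$, which is our hypothesis. An object of $Q(\phi)$ lies in $P[\phi-\eta,\phi+\eta]$, so summing over its $P$-factors gives the support property. Uniqueness is (B2).
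\end{proof}

The following observation is standard (cf.\ \cite{MMS}).

\begin{lem}\label{sym-lem}
Let $g,h$ be autoequivalences of $\DD$ such that every $g$-invariant homomorphism $N(\DD)\to\C$ is $h$-invariant. Then the $h$-fixed points form an open and closed subset of the fixed locus $\Stab(\DD)^g$. In particular, a numerically trivial autoequivalence fixing $\si$ fixes the connected component of $\si$ pointwise.
\end{lem}

\begin{proof}
For $\si\in\Stab(\DD)^g$ the conditions $\si$ and $h\si$ have the same central charge. By (B2), the closed condition $h\si=\si$ is equivalent to the open condition $d(P_\si,P_{h\si})<1$.
\end{proof}

Finally, we state what we use about Li's stability conditions.

\begin{thm}\label{li-thm}
For an embedding $X\sub\P^n$ there is a continuous family $\si_r\in\Stab(X)$, defined for $r\gg0$, with the following properties.
\begin{enumerate}
\item Each $\si_r$ is geometric, with skyscraper sheaves of phase $1$, and has a mass-Hom bound. The component $\Sd(X)$ containing the family does not depend on the embedding.
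\item Each $\si_r$ is invariant under the automorphisms of $\P^n$ preserving $X$.
\item For $v\in N(\DD(X))$ there is $R(v)$ such that an object of class $v$ is a $\si_r$-stable object of the heart $P_{\si_r}(0,1]$ for all $r\ge R(v)$ if and only if it is a Gieseker stable sheaf.
\end{enumerate}
\end{thm}

Here $\si_r$ is the condition induced from $\P^n$ in \cite{Li}, with parameter $re^{i\theta}$ for a fixed $\theta\in(\pi-\pi/n,\pi)$. Part (1) is proved in \cite{Li}, \cite{LLL} and \cite{Cheng}. Part (2) holds because stability conditions on $\P^n$ are invariant under the connected group $\operatorname{PGL}_{n+1}$ (see \cite[Thm.~3.5.1]{Pol}). Part (3) is \cite[Thm.~1.1]{Xu}, and is used only in section \ref{orbit-sec}.

A finite group of automorphisms acts linearly in a suitable embedding, so Lemma \ref{sym-lem} gives the following.

\begin{cor}\label{li-cor}
A finite group of automorphisms of $X$ fixes some geometric stability condition with a mass-Hom bound. A numerically trivial automorphism of finite order fixes $\Sd(X)$ pointwise.
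\end{cor}

\section{Gluing with a light component}\label{glue-sec}

Let $\DD=\lan\NN,\QQ\ran$. Let $\la$ and $\kappa$ be the left and right adjoints to the inclusion of $\NN$. Let $\rho$ be the right adjoint to the inclusion of $\QQ$, and let $\rho^R$ be the right adjoint of $\rho$. Set $\Theta=\la\rho^R:\QQ\to\NN$. For every $E$ there are exact triangles $\rho E\to E\to\la E$ and $\kappa E\to E\to\rho^R\rho E$. Applying $\la$ to the second we obtain an exact triangle
\begin{equation}\label{theta-eq}
\la E\to\Theta\rho E\to\kappa E[1].
\end{equation}

Fix $\nu\in\Sb(\NN)$ and $\si\in\Sb(\QQ)$. We set
\begin{align*}
P(>\phi)&=\{E\ |\ \rho E\in P_\si(>\phi),\ \la E\in P_\nu(>\phi)\},\\
P(\le\phi)&=\{E\ |\ \rho E\in P_\si(\le\phi),\ \kappa E\in P_\nu(\le\phi)\},
\end{align*}
and define $P(\ge\phi)$ and $P(<\phi)$ in the same way. By \cite[Thm.~1.4.10]{BBD}, each of the pairs $(P(>\phi),P(\le\phi))$ and $(P(\ge\phi),P(<\phi))$ is the pair $(\DD^{\le0},\DD^{\ge1})$ of a $t$-structure, and $\rho$ is $t$-exact.

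\begin{lem}\label{slicing-lem}
The subcategories $P(\phi)=P(\ge\phi)\cap P(\le\phi)$ form a slicing, whose associated $t$-structures are the ones above. One has $P(\phi)\cap\NN=P_\nu(\phi)$.
\end{lem}

\begin{proof}
The last assertion and the vanishing of $\Hom(P(\phi),P(\psi))$ for $\phi>\psi$ are clear. If $E$ has an HN-filtration, then its first factor maps nontrivially to $E$, and $E$ maps nontrivially to its last factor. Hence the factors of an object of $P(<\phi)$ have phases $<\phi$, and similarly for the other three subcategories.

We construct the filtration by induction on the number of HN-factors of $\rho E$. If $\rho E=0$ we use $\nu$. Otherwise let $\phi$ be the largest phase of $\rho E$. The two $t$-structures at $\phi$ give a filtration of $E$ with factors $E_+\in P(>\phi)$, $E_0\in P(\phi)$ and $E_-\in P(<\phi)$. Here $\rho E_+=0$, and $\rho E_-$ has fewer HN-factors than $\rho E$. Refining by the filtrations of $E_+$ and $E_-$ finishes the proof.
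\end{proof}

As in \cite{CP}, we consider the central charge
$$W(E)=Z_\nu(\la E)+Z_\si(\rho E).$$
It need not be compatible with $P$. The error is controlled by
$$c(\nu,\si)=\sup_{0\ne F\in\QQ}\frac{m_\nu(\Theta F)}{m_\si(F)}.$$
This number is finite by Lemma \ref{diag-lem}(a), is continuous by (B3), and satisfies $c(t\nu,\si)=t\,c(\nu,\si)$.

\begin{lem}\label{estimate-lem}
Assume $c=c(\nu,\si)<1/20$, and let $0\neq E\in P(\phi)$. Then the phase of $W(E)$ lies in $[\phi-c,\phi+c]$, and
$$m_\nu(\la E)+m_\si(\rho E)\le 2|W(E)|.$$
\end{lem}

\begin{proof}
Shifting the phases of both $\nu$ and $\si$, we can assume $\phi=0$. Put $f=Z_\si(\rho E)=m_\si(\rho E)$, $A=\la E$ and $M=\Theta\rho E$, so that $m_\nu(M)\le cf$. If $f=0$ then $E\in P_\nu(0)$ and there is nothing to prove.

First note that for a subobject $B'\sub B$ in the heart $P_\nu(0,1]$ one has
\begin{equation}\label{sub-eq}
0\le\Im Z_\nu(B')\le m_\nu(B),\qquad \Re Z_\nu(B')\ge -m_\nu(B).
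\end{equation}
Indeed, intersecting $B'$ with the HN-filtration, we can assume that $B$ is semistable. If its phase is $1$, the claim is clear. Otherwise the phase and the imaginary part of $Z_\nu(B')$ are at most those of $Z_\nu(B)$, so $\Re Z_\nu(B')\ge\min(0,\Re Z_\nu(B))$.

Let $H^k$ denote cohomology with respect to this heart. Since $\kappa E[1]\in P_\nu(\le1)$, the triangle \eqref{theta-eq} gives $H^kA\simeq H^kM$ for $k<0$ and $H^0A\sub H^0M$. Since $A\in P_\nu(\ge0)$, the only other part of $A$ is an HN-factor of phase $0$, whose central charge equals its mass. By \eqref{sub-eq},
$$|\Im Z_\nu(A)|\le cf,\qquad \Re Z_\nu(A)\ge-cf.$$
Therefore $W(E)=f+Z_\nu(A)$ has $|\arg W(E)|\le c/(1-c)\le\pi c$.

Let $A'\sub H^0A$ be the part of the HN-filtration with phases $>1/2$. Estimating each HN-factor by $|z|\le|\Re z|+|\Im z|$ and using \eqref{sub-eq} again, we get
\begin{align*}
m_\nu(H^0A)&\le\Im Z_\nu(H^0A)+\Re Z_\nu(H^0A)-2\Re Z_\nu(A')\\
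&\le\Re Z_\nu(H^0A)+3m_\nu(H^0M).
\end{align*}
Adding the remaining parts of $A$ gives $m_\nu(A)\le\Re Z_\nu(A)+3cf$. Thus $m_\nu(A)+(1-3c)f\le\Re W(E)$, which implies the second assertion.
\end{proof}

\begin{thm}\label{glue-thm}
Let $U\sub\Sb(\NN)\times\Sb(\QQ)$ be the open set where $c(\nu,\si)<1/20$. For $(\nu,\si)\in U$ there is a unique stability condition $\glue(\nu,\si)=(W,Q)$ with $d(P,Q)\le c(\nu,\si)$. It has a mass-Hom bound. The map $\glue:U\to\Sb(\DD)$ is continuous, injective, and equivariant for autoequivalences preserving $\NN$.
\end{thm}

\begin{proof}
By the triangle $\rho E\to E\to\la E$, the norm $\|E\|$ and, for fixed $G$, the number $h(G,E)$ are bounded by constant multiples of $m_\nu(\la E)+m_\si(\rho E)$. By Lemma \ref{estimate-lem}, on $P$-semistable objects they are bounded by constant multiples of $|W(E)|$. Lemma \ref{approx-lem} applies for every $\eta\in(c(\nu,\si),1/16)$, and by (B2) the result is independent of $\eta$. Summing over the $P$-factors of a $Q$-semistable object gives the mass-Hom bound. Equivariance follows from uniqueness.

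Let $(\nu',\si')$ tend to $(\nu,\si)$, and mark the corresponding data by primes. Then $W'\to W$, and $d(P,P')\to0$ by the definition of $P$. So eventually $d(Q,Q')<1/5$. By (B2), $(W',Q')$ is the local lift of $W'$ provided by (B1). This proves continuity.

Suppose now that $\glue(\nu,\si)=\glue(\nu',\si')$. Restricting $W$ we get $Z_\nu=Z_{\nu'}$ and $Z_\si=Z_{\si'}$. Also $d(P,P')<1/10$. Since $\la$ vanishes on $\QQ$ and $\kappa\rho^R=0$, we have $P_\si(\ge\phi)=\rho P(\ge\phi)$ and $P_\si(\le\phi)=\rho P(\le\phi)$. Together with Lemma \ref{slicing-lem} this shows that $d(P_\nu,P_{\nu'})$ and $d(P_\si,P_{\si'})$ are at most $1/10$. Hence $(\nu,\si)=(\nu',\si')$ by (B2).
\end{proof}

\begin{prop}\label{window-prop}
Fix $\si\in\Sb(\QQ)$ and a set of objects $E_y\in\DD$ of the same numerical class, such that all $\rho E_y$ are $\si$-stable of phase $\phi$. There is $c_0\in(0,1/20)$ with the following property. If $\nu\in\Sb(\NN)$ satisfies $c(\nu,\si)<c_0$ and
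\begin{equation}\label{window-eq}
\Hom(P_\nu(\ge\phi-\tfrac14),E_y)=\Hom(E_y,P_\nu(\le\phi+\tfrac14))=0
\end{equation}
for all $y$, then all $E_y$ are $\glue(\nu,\si)$-stable of the same phase.
\end{prop}

\begin{proof}
By the support property, the objects of $\QQ$ of mass at most $2|Z_\si(\rho E_y)|$ have finitely many classes. Choose $c_0$ so that none of their nonzero central charges has phase in $[\phi-2c_0,\phi)$.

Let $E=E_y$ and $c=c(\nu,\si)$. By \eqref{window-eq} and adjunction, $E\in P(\phi)\sub Q[\phi-c,\phi+c]$. Suppose that $E$ is not stable. Taking a stable subobject of its first HN-factor, we get an exact triangle $A\to E\to B$ in which both maps are nonzero and
$$A,B\in Q[\phi-c,\phi+c]\sub P[\phi-2c,\phi+2c].$$
By \eqref{window-eq}, neither $A$ nor $B$ lies in $\NN$. So $\rho A$ and $\rho B$ are nonzero objects of $P_\si[\phi-2c,\phi+2c]$, and $\rho E$ is their extension. In particular, $m_\si(\rho A)\le2|Z_\si(\rho E)|$. Since $\rho E$ is stable, the phase of $Z_\si(\rho A)$ lies in $[\phi-2c,\phi)$. This contradicts the choice of $c_0$.

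Finally, the $E_y$ have the same central charge and their phases are within $c$ of $\phi$, so the phases agree.
\end{proof}

Recall that an exceptional collection $(E_k)$ is an $\Ext$-{\it collection} if $\Hom^{\le0}(E_k,E_l)=0$ for $k\ne l$. This can always be achieved by shifts. A full $\Ext$-collection is the set of simple objects of a heart of finite length, and the stability conditions with this heart form a connected set \cite[Sec.~3]{Macri}. The following fact goes back, under extra assumptions, to \cite{Macri}.

\begin{cor}\label{mut-cor}
Let $\bE$ be a full exceptional collection. The stability conditions whose hearts are generated by $\Ext$-collections obtained from $\bE$ by shifts lie in one connected component $\Sigma(\bE)\sub\Sb(\DD)$. This component does not change under mutations of $\bE$.
\end{cor}

\begin{proof}
We use induction on the length, the case of one object being clear. For a member $E_k$ put $\NN=\lan E_k\ran$ and $\QQ={}^\perp\NN$. The objects $\rho E_l$, $l\ne k$, form a full exceptional collection $\bE_k$ in $\QQ$. The set $U\cap(\Stab(\NN)\times\Sigma(\bE_k))$ is connected, because a path in the product can be moved into $U$ by rescaling $\nu$. Let $\Sigma_k$ be the component containing its image.

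Suppose that the shifts are such that $\bE$ and $\bE_k$ are both $\Ext$-collections. Choose $(\nu,\si)\in U$ for which $E_k$ and all members of $\bE_k$ have phase $1/2$. Then $P$ is concentrated in phases $1/2+\Z$, and the heart $P(1/2)$ contains all $E_l$. So it is the heart generated by $\bE$. Since $W$ is purely imaginary, Lemma \ref{estimate-lem} shows that it is compatible with $P$, and $\glue(\nu,\si)=(W,P)$. Thus the stability conditions with this heart lie in $\Sigma_k$.

For $k=1$ we have $\rho E_l=E_l$, so this applies to all $\Ext$-collections obtained from $\bE$. This proves the first assertion. For any $k$ it applies to sufficiently spread out shifts, so $\Sigma(\bE)=\Sigma_k$. Mutating a neighbor of $E_k$ through $E_k$ changes $\bE_k$ at most by a shift, which proves the second assertion.
\end{proof}

\section{Geometric stability conditions on products and blow-ups}\label{geom-sec}

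\begin{thm}\label{product-thm}
Let $\Gamma$ be a finite group acting on $X$, and let $K\sub\Sb(X)$ be a compact $\Gamma$-invariant subset. Then for all $m\gg0$ there is a continuous injective $\Gamma$-equivariant map
$$K\to\Geo(X\times\P^m)\cap\Sb(X\times\P^m),$$
where $\Gamma$ acts trivially on $\P^m$.
\end{thm}

\begin{proof}
Take $a$ as in Lemma \ref{diag-lem}(b), and let $m>2a+1$. For $0\le k\le m$ put
$$\NN_k=\DD(X)\boxtimes\OO(k),\qquad \DD_k=\lan\NN_k,\ldots,\NN_m\ran.$$
Thus $\DD_0=\DD(X\times\P^m)$ and $\DD_k=\lan\NN_k,\DD_{k+1}\ran$. The right adjoint to the inclusion of $\DD_k$ sends the skyscraper sheaf at $y=(x,u)$ to an object $E_{k,y}=\OO_x\boxtimes M_k$ with $M_k\in\lan\OO(k),\ldots,\OO(m)\ran$.

Identify the latter category with the derived category of modules over $\operatorname{End}(\bigoplus_{i=k}^m\OO(i))$. Then $M_k$ is the module $\bigoplus_i\Hom(\OO(i),\OO_u)$. It is one-dimensional at each vertex and is generated at the vertex $m$, while $\OO(k)$ is the simple projective module at the vertex $k$. Hence for $k<m$ and $F\in\DD(X)$ we have
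\begin{equation}\label{kunneth-eq}
\begin{split}
\Hom(F\boxtimes\OO(k),E_{k,y})&=\Hom(F,\OO_x),\\
\Hom(E_{k,y},F\boxtimes\OO(k))&=\bigoplus_{j\ge1}\Hom(\OO_x[j],F)\otimes\Ext^j(M_k,\OO(k)).
\end{split}
\end{equation}

\noindent
{\bf Step 1}. For $k\ge1$ there is a $\Gamma$-invariant $\si_k\in\Sb(\DD_k)$ for which all $E_{k,y}$ are stable of one phase $\phi_k$. Indeed, Corollary \ref{li-cor} gives a $\Gamma$-invariant geometric $\si\in\Sb(X)$, which we take for $\si_m$. Given $\si_{k+1}$, transport $\si$ to $\NN_k$ and shift the phases so that the $\OO_x$ have phase $\phi_{k+1}-1/2$. By \eqref{kunneth-eq}, the resulting condition $\nu$ satisfies \eqref{window-eq}. By Proposition \ref{window-prop}, we can take $\si_k=\glue(t\nu,\si_{k+1})$ for small $t$.

\noindent
{\bf Step 2}. For $\nu\in K$ let $\nu'$ be the condition on $\NN_0$ obtained by adding $\phi_1-m/2$ to all phases. Then
$$\OO_x\in P_{\nu'}(<\phi_1-\tfrac12),\qquad \OO_x[m]\in P_{\nu'}(>\phi_1+\tfrac12).$$
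For $k=0$ we have $M_0=\OO_u$, so only $j=m$ contributes to \eqref{kunneth-eq}. Hence $\nu'$ satisfies \eqref{window-eq} with $\phi=\phi_1$. The function $c(\nu',\si_1)$ is bounded on $K$. So for one small $t>0$ all the conditions $\glue(t\nu',\si_1)$, $\nu\in K$, are geometric. By Theorem \ref{glue-thm}, this gives the required map.
\end{proof}

\begin{prop}\label{blowup-prop}
Let $\pi:Y\to V$ be the blow-up of a smooth subvariety $Z$, with exceptional divisor $E$, and let $\DD(Y)=\lan\NN,\pi^*\DD(V)\ran$ be Orlov's decomposition \cite{Orlov}. Let $\si\in\Sb(V)$ be geometric, with skyscraper sheaves of phase $\phi$. In each of the following cases $\glue(t\nu,\si)$ is geometric for small $t>0$.

\noindent
(a) $Z$ has codimension two, and $\nu$ is a geometric stability condition with a mass-Hom bound on $\DD(Z)\simeq\NN$, with skyscraper sheaves of phase $\phi-1/2$.

\noindent
(b) $V$ is a threefold, $Z$ is a point, and $\nu$ is a stability condition for which $P_\nu(\phi-1/2)$ is the heart generated by the $\Ext$-collection $(\OO_E(-2)[1],\OO_E(-1))$.
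\end{prop}

\begin{proof}
Here $\rho\OO_y$ corresponds to $\pi_*\OO_y=\OO_{\pi(y)}$, so it is enough to check \eqref{window-eq}. For $y\notin E$ it is obvious. Let $y\in E$ and $z=\pi(y)$.

(a) The category $\NN$ consists of the objects $F'=\iota_*(p^*F\otimes\OO_E(E))$, where $\iota:E\to Y$ is the embedding and $p:E\to Z$ is the $\P^1$-bundle. The object $\iota^!\OO_y$ is an extension of $\OO_y$ and $\OO_y[-1]$, and $\iota^*\OO_y$ is an extension of $\OO_y[1]$ and $\OO_y$. By adjunction, $\Hom(F',\OO_y)$ vanishes if $\Hom(F,\OO_z)=\Hom(F,\OO_z[-1])=0$. Likewise $\Hom(\OO_y,F')$ vanishes if $\Hom(\OO_z[1],F)=\Hom(\OO_z[2],F)=0$. These hold for $F\in P_\nu(>\phi-1/2)$ and for $F\in P_\nu(<\phi+1/2)$, respectively.

(b) This follows from $\Ext^{<0}(\OO_E(k),\OO_y)=0$ and $\Ext^{<2}(\OO_y,\OO_E(k))=0$.
\end{proof}

\section{The orbit of the distinguished component}\label{orbit-sec}

Let $\mathrm Q\sub\P^5$ be the quadric $\sum x_i^2=0$, and let $X\sub\mathrm Q$ be given by $\sum a_ix_i^4=0$ for general $a_i$. By Bertini's theorem, $X$ is a smooth Calabi--Yau threefold, and $\Pic(X)=\Z\cdot\OO(1)$. Let $g$ be the reflection $x_5\mapsto-x_5$. It is numerically trivial on $X$. It fixes the surface $X\cap\{x_5=0\}$, so it acts by $-1$ on $H^0(\omega_X)$.

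The two spinor bundles on $\mathrm Q\simeq\operatorname{Gr}(2,4)$ have rank two and determinant $\OO(-1)$. They are exceptional and mutually orthogonal, have no sections, and their twists have no intermediate cohomology (see \cite{Kap}). The reflection $g$ exchanges them. Let $S$ and $S'$ be their restrictions to $X$. Since $X$ is an anticanonical divisor, the restriction sequence and Serre duality show that $S$ and $S'$ are spherical and mutually orthogonal. Also $H^0(S)=0$, so $S$ is slope stable.

The next lemma is an instance of the phenomenon found in \cite{OY}. We prove it because we need the explicit construction. Note that the condition $\si'$ itself does lie in the orbit of $\Sd(X)$.

\begin{lem}\label{cy-lem}
Let $\si=\si_r$ be as in Theorem \ref{li-thm} for $X\sub\P^5$, with $r\gg0$. Then $\si'=T_S^{-1}\si$ is geometric, has a mass-Hom bound, and is not fixed by $g$.
\end{lem}

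\begin{proof}
We have $T_S\OO_x=K_x[1]$, where $K_x$ is the kernel of the evaluation map $\Hom(S,\OO_x)\otimes S\to\OO_x$. This sheaf is slope semistable of rank four, with $\chi(K_x(k))/4=\chi(S(k))/2-1/4$. Since $S$ is slope stable and locally free, a nonzero subsheaf of $K_x$ of smaller rank and the same slope has rank two and is contained in $v\otimes S$ for some nonzero $v:S\to\OO_x$. It then lies in $\ker v$, and $\chi((\ker v)(k))/2=\chi(S(k))/2-1/2$. So $K_x$ is Gieseker stable. By Theorem \ref{li-thm}(3), all $K_x$ are $\si$-stable of the same phase, which means that $\si'$ is geometric.

Since $g\si=\si$, we have $g\si'=T_{S'}^{-1}\si$. If this were equal to $\si'$ then $T_ST_{S'}^{-1}$ would fix $\si$. This is impossible, because this functor sends $S$ to $S[-2]$.
\end{proof}

\begin{thm}\label{fano-thm}
The blow-up $Y$ of $\P^5$ along $X$ is a Fano fivefold. It carries a geometric stability condition with a mass-Hom bound which does not lie in $\Phi(\Sd(Y))$ for any autoequivalence $\Phi$.
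\end{thm}

\begin{proof}
Let $H$ be the hyperplane class. The classes $H$ and $4H-E$ are nef and span $\Pic(Y)$, so $-K_Y=2H+(4H-E)$ is ample. By Orlov's decomposition, $g$ is numerically trivial on $Y$. Apply Proposition \ref{blowup-prop}(a) to a geometric condition in $\Sb(\P^5)$ and to a phase shift of $\si'$. We get a geometric $\tau\in\Sb(Y)$. Since $\glue$ is equivariant and injective, $g\tau\ne\tau$.

By \cite{BO}, any autoequivalence $\Phi$ is composed of a shift, an automorphism and tensoring with a line bundle. Since $g$ acts trivially on $\Pic(Y)$, the functor $\Phi^{-1}g\Phi$ is induced by a numerically trivial involution of $Y$. It fixes $\Sd(Y)$ pointwise by Corollary \ref{li-cor}. So $g$ fixes $\Phi(\Sd(Y))$ pointwise, and this set does not contain $\tau$.
\end{proof}

\begin{thm}\label{threefold-thm}
Let $\pi:Y\to X$ be the blow-up of a general point $p$ of the surface $X\cap\{x_5=0\}$. Then the threefold $Y$ carries a geometric stability condition with a mass-Hom bound which does not lie in $\Phi(\Sd(Y))$ for any autoequivalence $\Phi$.
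\end{thm}

\begin{proof}
Let $\tau=\glue(t\nu,\si')=(W,Q)$ be given by Proposition \ref{blowup-prop}(b). The involution $g$ lifts to a numerically trivial involution of $Y$, which fixes $\Sd(Y)$ pointwise. Suppose $\tau\in\Phi(\Sd(Y))$. Then $\Psi=\Phi g\Phi^{-1}$ is numerically trivial and fixes $\tau$.

\noindent
{\bf Step 1}. $\Psi$ preserves $\NN$. Indeed, let $B$ be one of the objects $\OO_E(-1)$, $\OO_E(-2)[1]$. It is $P$-semistable, and $\Psi$ preserves the slicing $Q$. Hence the $P$-phases of $\Psi B$ lie in an interval of length less than $1/5$, and so do the $\si'$-phases of $\rho\Psi B$. But $\rho\Psi B$ has class zero, so it vanishes. The same argument applies to $\Psi^{-1}$.

It follows that $\Psi\pi^*\simeq\pi^*\Psi_X$ for a numerically trivial autoequivalence $\Psi_X$ of $\DD(X)$. By Theorem \ref{glue-thm}, $\Psi|_\NN$ fixes $\nu$ and $\Psi_X$ fixes $\si'$. The object $\OO_E(-1)$ is the only one of its class in its heart, so it is fixed by $\Psi$. Since $\omega_{Y/X}=\OO(2E)$ and $\pi_*\OO_E(-3)=\OO_p[-2]$, duality gives
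$$\Hom(\OO_E(-1),\pi^*F)\simeq\Hom(\OO_p[-2],F)$$
functorially in $F$. Hence $\Psi_X\OO_p\simeq\OO_p$.

\noindent
{\bf Step 2}. The functor $\Xi=T_S\Psi_XT_S^{-1}$ is induced by an automorphism $f$ with $f(p)=p$ and $f_*S\simeq S$. Indeed, $\Xi$ is numerically trivial and fixes $\si$. By Lemma \ref{sym-lem} it fixes all $\si_r$. By Theorem \ref{li-thm}(3), each $\Xi\OO_x$ is a sheaf with the class of a point, hence a skyscraper sheaf. So $\Xi\simeq f_*(-\otimes L)$ for an automorphism $f$ and a line bundle $L$ (see \cite[Cor.~5.23]{Huy}). Numerical triviality forces $L\simeq\OO_X$. By Step 1, $f_*K_p\simeq K_p$. The sheaf $K_p$ is singular exactly at $p$ and has double dual $S^{\oplus2}$, so the claim follows.

\noindent
{\bf Step 3}. $f=\id$. The automorphisms of $X$ are linear, and they form a finite group since $H^0(T_X)=0$. The surface $X\cap\{x_5=0\}$ is irreducible and $p$ is general in it, so $f$ fixes this surface pointwise. Hence $f$ lifts to a linear map which is the identity on the hyperplane $x_5=0$. It preserves $\mathrm Q$, the only quadric containing $X$, so it is orthogonal. Thus $f\in\{\id,g\}$. But $g_*S\simeq S'\not\simeq S$.

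\noindent
{\bf Step 4}. We have shown that $\Psi\pi^*\simeq\pi^*$. The functor $\pi^*$ induces an isomorphism $H^0(\omega_X)\simeq H^0(\omega_Y)$ on Hochschild homology in the top degree. So $\Psi$ acts trivially on the line $H^0(\omega_Y)$. On the other hand, $\Psi$ is conjugate to $g$, which acts on this line by $-1$. This contradiction proves the theorem.
\end{proof}

\section{A non-contractible component}\label{noncontr-sec}

Label the four coordinate points of $\P^3$ as $p_{ij}$, where $i,j\in\{1,2\}$. Let $C_i$ be the line through $p_{i1},p_{i2}$, and let $C'_j$ be the line through $p_{1j},p_{2j}$. In this section $X$ is the toric threefold obtained by blowing up $C_1\sqcup C_2$ and then the strict transform of $C'_1\sqcup C'_2$. Let $\alpha$ and $\beta$ be the permutations of coordinates which exchange the values of $i$ and of $j$, respectively. They generate a group $\Gamma\simeq(\Z/2)^2$ acting on $X$.

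Orlov's theorem gives a decomposition
\begin{equation}\label{toric-eq}
\DD(X)=\lan\cB_1,\cB_2,\cA_1,\cA_2,\DD(\P^3)\ran,
\end{equation}
where $\cA_i\simeq\DD(C_i)$ and $\cB_j\simeq\DD(C'_j)$. The two categories $\cA_i$ are mutually orthogonal, and so are the two categories $\cB_j$. Taking the pair $(\OO,\OO(1))$ on each line and $(\OO,\ldots,\OO(3))$ on $\P^3$, we get a full exceptional collection $\bE$. The group $\Gamma$ permutes its members, and each member is fixed by $\alpha$ or by $\beta$.

Let $D_i\sub X$ be the preimage of the exceptional divisor over $C_i$. It is the blow-up of that ruled surface at two points. The fiber of $D_i\to C_i$ over $p_{ij}$ is a union $\ell_{ij}\cup e_{ij}$ of two $(-1)$-curves, where $e_{ij}$ is contracted by the second blow-up. We have $D_i\cdot\ell_{ij}=-1$, so the normal bundle of $\ell_{ij}$ in $X$ is $\OO(-1)^{\oplus2}$. Hence the four sheaves
$$S_{ij}=\OO_{\ell_{ij}}(-1)$$
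are spherical. Their supports are disjoint, so the twists $T_{ij}=T_{S_{ij}}$ commute.

\begin{lem}\label{twist-lem}
Each $T_{ij}$ preserves the component $\Sigma(\bE)$.
\end{lem}

\begin{proof}
Fix $i,j$ and drop them from the notation. Exchanging orthogonal blocks in \eqref{toric-eq}, we can assume that $\cB=\lan B_0,B_1\ran$ is followed by $\cA=\lan A_0,A_1\ran$. Here $A_0$ and $A_1$ are line bundles on $D$ of degree $-1$ on $\ell$ and $0$ on $e$, and $A_0=A_1(-\ell-e)$. Put $L=A_0(e)=A_1(-\ell)$. We have exact sequences
$$0\to A_0\to L\to\OO_e(-1)\to0,\qquad 0\to L\to A_1\to S\to0.$$

The exceptional divisor over $C'_j$ meets $D$ transversally along $e$, so $B_k|_D\simeq\OO_e(-1)$. Hence
$$\Hom^*_X(B_k,L)=\Hom^*_D(\OO_e(-1),L)=H^{*-1}(L|_e)=0.$$
Since $\OO_e(-1)\in\cB$, the first sequence shows that $L$ is the left mutation of $A_0$ through $\cB$. Mutating $B_0$ and $B_1$ to the left through $L$, we get a collection $\bE'$, related to $\bE$ by mutations, in which $(L,A_1)$ is an adjacent pair.

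The space $\Hom^*_X(A_1,S)$ is computed from $H^*(\OO_\ell)$ and $H^*(\OO_\ell(D))=0$, so it is one-dimensional. The second sequence now gives $T^{-1}A_1\simeq L$. It also shows that $S\in\lan L,A_1\ran$, so $T$ preserves this subcategory. Thus $T^{-1}(L,A_1)=(T^{-1}L,L)$ is a full exceptional pair in $\lan L,A_1\ran$ ending with $L$. Up to a shift, it must be the left mutation of $(L,A_1)$.

Every other member of $\bE'$ is orthogonal to $S$ on one side, hence on both sides by Serre duality, and so is fixed by $T$. Therefore $T^{-1}\bE'$ is a mutation of $\bE'$ up to shifts, and Corollary \ref{mut-cor} applies.
\end{proof}

\begin{thm}\label{noncontr-thm}
For $m\gg0$ the space of geometric stability conditions on the toric variety $Y=X\times\P^m$ has a connected component $\Omega$ with $\widetilde H_*(\Omega,\Z/2)\ne0$. In particular, $\Omega$ is not contractible.
\end{thm}

\begin{proof}
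Put $\gamma=\alpha\beta$.

\noindent
{\bf Step 1}. We can shift $\bE$ to an $\Ext$-collection which is still permuted by $\Gamma$, since distinct members of one orbit are orthogonal. Giving all its members the central charge $\sqrt{-1}$, we get a $\Gamma$-invariant condition $\si\in\Sigma(\bE)$. Let $\si'=T_{11}T_{22}\si$. It is fixed by $\gamma$, which exchanges $S_{11}$ and $S_{22}$. We claim that it is not fixed by $\alpha$. Indeed, $\alpha\si'=T_{21}T_{12}\si$, so otherwise the functor $T_{11}T_{22}T_{21}^{-1}T_{12}^{-1}$ would fix $\si$. But this functor sends $S_{11}$ to $S_{11}[-2]$.

\noindent
{\bf Step 2}. By Lemma \ref{twist-lem}, there is a path from $\si$ to $\si'$ in $\Sigma(\bE)$. The union $K$ of its $\Gamma$-translates is compact and connected. By Theorem \ref{product-thm}, for $m\gg0$ it embeds equivariantly into a connected component $\Omega$ of $\Geo(Y)$, and $\Omega$ is $\Gamma$-invariant. The images of $\si$ and $\si'$ lie in $\Omega^\gamma$. The first is fixed by $\alpha$ and the second is not.

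\noindent
{\bf Step 3}. The classes of $E\boxtimes\OO(k)$, where $E\in\bE$ and $0\le k\le m$, form a basis of $N(\DD(Y))$. Each basis vector $v$ is fixed by $\alpha$ or by $\beta$, so $\alpha v=v$ or $\alpha v=\gamma v$. Hence every $\gamma$-invariant central charge is $\alpha$-invariant. By Lemma \ref{sym-lem}, the $\alpha$-fixed points form an open and closed subset of $\Omega^\gamma$. By Step 2, $\Omega^\gamma$ is disconnected.

\noindent
{\bf Step 4}. The space $\Omega$ is a metrizable manifold of finite dimension. By Smith's theorem (see \cite[Ch.~III]{Bredon}), if such a manifold has the $\Z/2$-homology of a point, then so does the fixed locus of any smooth involution. In particular, that locus is connected. So Step 3 implies $\widetilde H_*(\Omega,\Z/2)\neq0$.
\end{proof}

\begin{remark}
All the stability conditions in Theorems \ref{fano-thm}, \ref{threefold-thm} and \ref{noncontr-thm} have a mass-Hom bound. By \cite{HLR}, they therefore have proper good moduli spaces of semistable objects. So the answers to questions (1) and (2) remain negative if one also requires such moduli spaces to exist.
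\end{remark}

\end{document}
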